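\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}_{\alpha}}
\newcommand{\Ma}{M_{\alpha}}
\newcommand{\Ch}{\check{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}

\title{\textsc{Twisted Euler classes and the classifying space of the unitary group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tanania's description of the mod $2$ motivic cohomology of the Nisnevich classifying space $BU_n(E/k)$. When motivic cohomology is graded also by the integral powers of one invertible motive attached to $E/k$, the cohomology of $BU_n(E/k)$ becomes a polynomial ring on $n$ Euler classes, by the argument used for $BU(n)$ in topology. Tanania's formulas are its homogeneous components, and his relations come from the coefficient ring.
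\end{abstract}

\section{Introduction}

In topology, the cohomology of $BU(n)$ is computed by a brief induction. The Gysin sequence of $BU(n-1)\to BU(n)$ shows that the old generators lift and that the Euler class is one more polynomial generator. Smirnov and Vishik \cite{SV} carried this argument over to the Nisnevich classifying space of the split orthogonal group, where it produces their \textit{subtle Stiefel-Whitney classes}.

The unitary group $U_n$ of the split hermitian form of a quadratic extension $E=k(\sqrt\alpha)$ was treated by Tanania \cite[Theorems 6.3 and 6.4]{T}. Here the answer is not a polynomial ring. For odd $n$, the reduced motive of the sphere $U_n/U_{n-1}$ is a Tate motive tensored with a certain invertible motive $N$, and the Gysin sequence mixes the cohomology of $N^{\otimes m}\otimes BU_n$ with that of $N^{\otimes m+1}\otimes BU_n$. Tanania handles these as separate modules, for $m\geq0$. His induction, divided according to the parity of $n$, simultaneously computes them and embeds them in the cohomology of $\X\otimes BU_n$, where $\X$ is the motive of the \v{C}ech simplicial scheme of $E/k$.

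Our observation is that the difficulty disappears if one lets $m$ be any integer and regards the sum of all these modules as a ring $A(BU_n)$. The Euler class $e_n$ of the sphere bundle is an element of this ring, with $m=-1$ when $n$ is odd. The topological induction then applies unchanged and gives
$$A(Y\times BU_n)=A(Y)[e_1,\dots,e_n]$$
for every smooth simplicial scheme $Y$, without any computation of coefficients. The rest is a question about the point. In degrees $m\geq0$ its ring is generated over the motivic cohomology of $k$ by two classes $a$ and $b$, with $\tau a=\{\alpha\}b$ and $\Ann(\{\alpha\})\cdot a=0$. For odd $j$, Tanania's generators are $c_j=be_j$ and $d_j=ae_j$, which accounts for all his relations.

We also need fewer tools than \cite{T}. We do not use motives over a simplicial base, bisimplicial models of classifying spaces, the Ojanguren--Panin theorem on rationally trivial hermitian forms, or Voevodsky's triangle for the Rost motive. The cohomology of $\X$, which \cite{T} imports from the work of Orlov--Vishik--Voevodsky and Yagita, is obtained here as a by-product. Apart from the basic formalism of motives, the only input is the Milnor conjecture for the fields $k$ and $E$. No result of \cite{T} or \cite{SV} is assumed.

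Several ideas are borrowed. The induction over affine quadrics and the principle behind the Thom isomorphism are due to \cite{SV}, and the role of $N$ was found in \cite{T}. The classes $e_j$ for odd $j$ occur as $\widetilde{c_j}$ in the last section of \cite{T}, after the main theorem, in a formula for the motive of a torsor. Grading by invertible objects is standard in equivariant topology. The grading used here is analogous to that of Burklund, Hahn and Senger \cite{BHS} over $\mathbb R$, which rests on an invertibility result of Hu \cite{Hu}. The pair $a,b$ has a counterpart in the twisted cohomology ring of Balmer and Gallauer \cite{BG}.

The text is arranged as follows. Section 2 fixes notation and lists the standard facts we use. In section 3 we construct the Gysin triangle for classifying spaces. Section 4 introduces the ring $A$ and computes its coefficients. In section 5 we prove the polynomial formula and deduce both of Tanania's theorems.

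\section{Notation}

Let $k$ be a field of characteristic not $2$ and $E=k(\sqrt\alpha)$ a quadratic field extension. We write $U_n=U_n(E/k)$ for the unitary group of the hermitian form $h_n=\langle1,-1,\dots,(-1)^{n-1}\rangle$. It is a form of $GL_n$, hence smooth and connected. The Nisnevich classifying space $BG$ of a smooth algebraic group $G$ is its nerve, the simplicial scheme with $(BG)_r=G^r$.

All coefficients are $\Z/2$. We regard Voevodsky's category ${\mathcal{DM}}(k)$ as a stable symmetric monoidal $\infty$-category, so that cones are functorial and mapping spaces are available. Its unit is $T$. It contains ${\mathcal{DM}}^-_{eff}(k)$ as a full subcategory by the cancellation theorem, and $k$ need not be perfect since its exponential characteristic is odd (\cite{CD}, \cite{Su}). The motive of a smooth simplicial scheme $Y$ is the colimit of the $M(Y_r)$, and $M(Y\times Y')=M(Y)\otimes M(Y')$. We put $H^{p,q}(M)=\Hom(M,T(q)[p])$ and say that its elements have bidegree $(q)[p]$ and weight $q$. The sum of these groups is $H(M)$. We abbreviate
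$$H=H(T),\qquad K=K^M(k)/2,\qquad I=\Ann(\{\alpha\})\subset K,\qquad \Ma=M(\Spec E),$$
and $H(E)=H(\Ma)$. For a smooth scheme $S$ we set $L(S)=\Cone(M(S)\to T)$.

We use the following standard facts. For the first four, see \cite{MV}, \cite{MVW} and \cite{D}.

\begin{itemize}
\item[(F1)] A map of smooth simplicial schemes which is a weak equivalence on $R$-points for all henselian local $k$-algebras $R$ induces an isomorphism of motives. So does a Zariski locally trivial bundle of affine spaces.

\item[(F2)] Smooth schemes, and hence smooth simplicial schemes, have no cohomology in negative weights. For a smooth connected scheme $X$, the group $H^{p,0}(X)$ is $\Z/2$ for $p=0$ and zero otherwise.

\item[(F3)] If $Z$ is a smooth closed subscheme of codimension $c$ in a smooth scheme $X$, then $\Cone(M(X\setminus Z)\to M(X))\cong M(Z)(c)[2c]$, naturally for pull-back along smooth morphisms $X'\to X$. Also, $L(\mathbb G_m)=T(1)[2]$ and $L(\mathbb P^1)=T(1)[3]$.

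\item[(F4)] Base change $M\mapsto M_E$ has a left adjoint, which takes $M_E$ to $\Ma\otimes M$.

\item[(F5)] For $q\geq0$, \'etale sheafification gives a morphism of cohomological functors $H^{p,q}(M)\to H^p_{et}(M,\Z/2)$ on effective motives (\cite[Lectures 9 and 10]{MVW}). By the Milnor conjecture (\cite[Sections 6 and 7]{V}), it is bijective for $p\leq q$ when $M$ is $T$ or $\Ma$. Moreover $H=K[\tau]$ and $H(E)=(K^M(E)/2)[\tau]$, with $\tau$ in bidegree $(1)[0]$. In particular, these two rings vanish unless $0\leq p\leq q$.
\end{itemize}

\section{The Gysin triangle for Nisnevich classifying spaces}

The next proposition replaces sections 3 and 4 of \cite{T}. As in \cite[Proposition 3.1.5]{SV}, a Thom class exists because there is so little cohomology in weight zero.

\begin{prop}\label{gysin}
Let $G$ be a smooth connected algebraic group acting on a smooth scheme $S$, and let $s\in S(k)$ have smooth stabiliser $G'$. Suppose that:\\
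1) $G(R)$ is transitive on $S(R)$ for every henselian local $k$-algebra $R$;\\
2) $L=L(S)$ is invertible.\\
Then there are a morphism $e:M(BG)\to L$ and a distinguished triangle
$$M(BG')\longrightarrow M(BG)\xrightarrow{(id\otimes e)\Delta}M(BG)\otimes L\longrightarrow M(BG')[1],$$
where the first map is induced by the inclusion and $\Delta$ is the diagonal.
\end{prop}

\begin{proof}
Let $X$ be the nerve of the action groupoid. Thus $X_r=G^r\times S$, and the projections form a map $p:X\to BG$. By 1), the inclusion of the automorphism group of the object $s$ is an equivalence of groupoids on henselian local rings. So $M(BG')\cong M(X)$ over $M(BG)$ by (F1).

Consider the simplicial motive $D_\bullet$ with
$$D_r=\Cone(M(X_r)\to M(G^r))=M(G^r)\otimes L.$$
Its colimit $D$ is the cone of $M(X)\to M(BG)$. Let $j:M(BG)\to D$ be the canonical map.

By 2) and (F2), the space $\Map(D_r,L)\simeq\Map(M(G^r),T)$ is the discrete group $\Z/2$. Its non-zero element is $t_r=M(G^r\to\Spec k)\otimes id_L$. A cosimplicial group with all terms $\Z/2$ is constant, since cofaces are injective and codegeneracies are surjective. Hence
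$$\Map(D,L)=\lim_r\Map(D_r,L)=\Z/2,$$
and its non-zero element is a map $t$ from $D_\bullet$ to the constant simplicial motive $L$, with components $t_r$.

The maps $(p,id):X\to BG\times X$ and $\Delta:BG\to BG\times BG$ are compatible with $p$ and $id\times p$. On cones they induce the first arrow in
$$D_\bullet\longrightarrow M(G^\bullet)\otimes D_\bullet\xrightarrow{id\otimes t}M(G^\bullet)\otimes L.$$
In degree $r$ the composite is the identity of $M(G^r)\otimes L$, because it comes from the diagonal of $G^r$ followed by a projection. Its colimit is therefore an isomorphism $D\cong M(BG)\otimes L$. By construction this isomorphism carries $j$ to $(id\otimes tj)\Delta$, so we may take $e=tj$.
\end{proof}

\section{Twisted motivic cohomology of a quadratic extension}

Let $\pi:\Ma\to T$ be the projection. Its transpose $\iota:T\to\Ma$ is the only non-zero morphism from $T$ to $\Ma$, and induces the $H$-linear transfer $\tr:H(E)\to H$. Define $N$, which is denoted $N_>$ in \cite{T}, by the triangle
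\begin{equation}\label{tri}
T\xrightarrow{\ \iota\ }\Ma\xrightarrow{\ \rho\ }N\xrightarrow{\ a\ }T[1].
\end{equation}
Since $\pi\iota=2=0$ and $\Hom(T[1],T)=0$, there is a unique $b:N\to T$ with $b\rho=\pi$. The following lemma is part of \cite[Proposition 5.1]{T}, whose argument for 2) we follow.

\begin{lem}\label{inv}
1) The morphisms $b_E$ and $\Ma\otimes b$ are isomorphisms.\\
2) The motive $N$ is invertible, with inverse $\Cone(\pi)[-1]$.
\end{lem}

\begin{proof}
1) Over $E$, the maps $\iota$ and $\pi$ become the diagonal $T\to T\oplus T$ and the sum $T\oplus T\to T$. They form a split exact sequence, so $b_E$ is invertible. By (F4), so is $\Ma\otimes b$.

2) By 1) and (F4), composition with $b$ is injective on $\Hom(\Ma\otimes N,N)$. It sends both $\pi\otimes N$ and $\rho\circ(\Ma\otimes b)$ to $\pi\otimes b$, so these two maps agree. Taking cones, $\Cone(\pi)\otimes N\cong\Cone(\rho)=T[1]$.
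\end{proof}

For a smooth simplicial scheme $Y$ and any $m\in\Z$, put
$$A_m^{p,q}(Y)=H^{p,q}(N^{\otimes m}\otimes M(Y))=\Hom(M(Y),N^{\otimes-m}(q)[p]).$$
We call $m$ the \textit{twist}. We write $A_m(Y)$ for the sum over $p,q$ and $A(Y)$ for the sum over $m,p,q$, and omit $Y$ when it is $\Spec k$.

The product $xy=(x\otimes y)\Delta$ makes $A(Y)$ an associative and commutative ring with $A_0(Y)=H(Y)$. Indeed, an invertible motive has endomorphism ring $\Z/2$. So there is at most one isomorphism between two invertible motives, and all the required diagrams commute. We have $a\in A_1^{1,0}$ and $b\in A_1^{0,0}$.

By \eqref{tri} and Lemma \ref{inv}, each $N^{\otimes m}$ is built by finitely many shifts and cones from $T$ and tensor powers of $\Ma$. Hence (F2) gives
\begin{equation}\label{neg}
A_m^{p,q}(Y)=0\quad\text{for }q<0.
\end{equation}

We now compute the coefficients in non-negative twists. The result is \cite[Proposition 5.4]{T}, which is deduced there from the cohomology of $\X$.

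\begin{prop}\label{coef}
We have $\tau a=\{\alpha\}b$ and, for every $m\geq0$,
$$A_m=H\cdot b^m\oplus\bigoplus_{s=1}^m(K/I)\cdot a^sb^{m-s},$$
where the summands are isomorphic to $H$ and $K/I$ respectively. In particular, $b:A_m\to A_{m+1}$ is injective.
\end{prop}

\begin{proof}
For $m\geq1$, tensor \eqref{tri} with $N^{\otimes m-1}$ and identify $\Ma\otimes N^{\otimes m-1}$ with $\Ma$ through $b^{m-1}$. The resulting triangle gives the long exact sequence
\begin{equation}\label{les}
H^{p-1,q}(E)\xrightarrow{b^{m-1}\tr}A_{m-1}^{p-1,q}\xrightarrow{\ a\ }A_m^{p,q}\longrightarrow H^{p,q}(E)\xrightarrow{b^{m-1}\tr}A_{m-1}^{p,q}.
\end{equation}
By \eqref{neg} we may assume $q\geq 0$.

Suppose first that $p\leq q$, and compare \eqref{les} with its \'etale analogue. By (F5), the five lemma and induction on $m$, the map $A_m^{p,q}\to H^p_{et}(N^{\otimes m},\Z/2)$ is bijective. Since $b^m:N^{\otimes m}\to T$ is invertible over $E$, it is an isomorphism on \'etale cohomology by Galois descent. Therefore
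\begin{equation}\label{low}
b^m:H^{p,q}\to A_m^{p,q}\quad\text{is bijective for }p\leq q.
\end{equation}

In particular $\{\alpha\}b\neq0$. This class maps to zero in $H(E)$, so by \eqref{les} it lies in $aH^{0,1}=\{0,\tau a\}$. Hence $\{\alpha\}b=\tau a$. For $x\in K$, we now get from \eqref{low}, \eqref{les} and (F5) that
$$x\in I\iff\tau xa=0\iff\tau x\in\tr H(E)\iff x\in\tr(K^M(E)/2).$$

Now suppose that $p>q$, so that $H^{p,q}(E)=0$. If $p=q+1$, then \eqref{les}, \eqref{low} and the last equivalence show that $x\mapsto xab^{m-1}$ identifies $(K/I)_q$ with $A_m^{q+1,q}$. If $p\geq q+2$, then also $H^{p-1,q}(E)=0$, and $a:A_{m-1}^{p-1,q}\to A_m^{p,q}$ is bijective. The formula follows by induction from $A_0=H$.
\end{proof}

Let $\Ch$ be the \v{C}ech simplicial scheme, with $\Ch_r=(\Spec E)^{r+1}$, and let $\X=M(\Ch)$. As $\X$ is a colimit of positive tensor powers of $\Ma$, Lemma \ref{inv} shows that $b\otimes\X$ is an isomorphism. So $b$ is a unit in $A(\Ch)$, and
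\begin{equation}\label{unit}
A(\Ch)=H(\X)[b,b^{-1}].
\end{equation}
For $m\geq0$, the morphism $\X\cong N^{\otimes m}\otimes\X\to N^{\otimes m}$ induces the $H(Y)$-linear map
$$\phi_m:A_m(Y)\to H(\Ch\times Y),\qquad\phi_m(x)=b^{-m}\,x|_{\Ch\times Y}.$$
Clearly $\phi_{m+1}(bx)=\phi_m(x)$. All direct limits below are taken along multiplication by $b$. We next recover \cite[Proposition 5.5]{T}.

\begin{prop}\label{cech}
The maps $\phi_m:A_m\to H(\X)$, for $m\geq0$, are injective and identify $H(\X)$ with $\varinjlim A_m$.
\end{prop}

\begin{proof}
Let $C=\Cone(\X\to T)$. The \v{C}ech scheme of a scheme with a rational point is contractible, so $C_E=0$ and $\Ma\otimes C=0$. By \eqref{tri}, it follows that $N^{\otimes m}\otimes C\cong C[m]$.

Each $\Ch_r$ is a disjoint union of copies of $\Spec E$. So, by (F5), the groups $H^{p,q}(\X)$ and $H^{p,q}(C)$ vanish for $p<0$. Consequently $A_m^{p,q}\to A_m^{p,q}(\Ch)$ is bijective for $m>p+1$, which proves the claim about the limit. The transition maps are injective by Proposition \ref{coef}, hence so are the $\phi_m$.
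\end{proof}

\section{The motivic cohomology ring of $BU_n(E/k)$}

For $n\geq1$, put $h=(-1)^{n-1}h_n$ and let $S_n$ be the smooth affine quadric over $k$ given by $h(v,v)=1$. The group $U_n$ acts on $S_n$, and the last basis vector is a rational point with stabiliser $U_{n-1}$. We first check the two hypotheses of Proposition \ref{gysin}. The first is a case of Witt's theorem, with its classical proof.

\begin{lem}\label{witt}
For every henselian local $k$-algebra $R$, the group $U_n(R)$ is transitive on $S_n(R)$.
\end{lem}

\begin{proof}
The ring $R\otimes_kE$ is either $R\times R$ or local.

In the first case, $U_n(R)$ is $GL_n(R)$ acting on pairs $(v,f)$ of a vector and a linear form with $f(v)=1$. This action is transitive, because $R^n=Rv\oplus\ker f$ and $\ker f$ is free.

In the second case, let $v,w\in S_n(R)$. One of $1\pm h(v,w)$ is a unit, as their sum is $2$. Since $-1\in U_n(R)$, we may replace $w$ by $-w$ and assume that $\lambda=1-h(v,w)$ is a unit. For $u=v-w$ we have $h(v,u)=\lambda$ and $h(u,u)=\lambda+\bar\lambda$. By the second identity, the map $x\mapsto x-\lambda^{-1}h(x,u)u$ preserves $h$ (taken linear in the first variable). By the first, it sends $v$ to $w$.
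\end{proof}

Let $\epsilon_n$ be $1$ for odd $n$ and $0$ for even $n$. The next statement is \cite[Proposition 6.2]{T}. The first step of its proof is a direct verification of the case of \cite[Lemma 34]{B} that we need.

\begin{prop}\label{sphere}
There is an isomorphism $L(S_n)\cong N^{\otimes\epsilon_n}(n)[2n]$.
\end{prop}

\begin{proof}
The quadratic form of the hermitian plane $\langle1,-1\rangle$ is hyperbolic of dimension $4$. So $S_n$ has an equation
$$f(z)+x_1y_1+\dots+x_ry_r=1,\qquad r=n-\epsilon_n,$$
where $f=z_1^2-\alpha z_2^2$ for odd $n$, and $f$ is the zero form in no variables for even $n$. Let $Z=\{f=1\}$.

The projection $x:S_n\to\mathbb A^r$ is smooth. Over the open set $x_i\neq0$ we can solve for $y_i$, so over $\mathbb A^r\setminus0$ it is a Zariski locally trivial bundle of affine spaces. Its fibre over $0$ is $Z\times\mathbb A^r$. Applying (F1) and (F3) to $0\subset\mathbb A^r$ and its preimage, we obtain
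$$L(S_n)=\Cone(M(S_n)\to M(\mathbb A^r))\cong L(Z)(r)[2r].$$

For even $n$, the scheme $Z$ is empty and $L(Z)=T$. For odd $n$, it is a conic with a rational point from which the point at infinity $\Spec E$ has been removed, so $Z=\mathbb P^1\setminus\Spec E$. By (F3), applied to $M(Z)\to M(\mathbb P^1)\to T$, the motive $L(Z)$ is the cone of a morphism $T(1)[2]\to\Ma(1)[2]$. This morphism is non-zero, since $L(Z)_E=L(\mathbb G_m)_E=T(1)[2]$ is indecomposable. So it is $\iota(1)[2]$, and $L(Z)\cong N(1)[2]$.
\end{proof}

We can now run the topological induction.

\begin{thm}\label{poly}
For every $n\geq0$ there are classes $e_i\in A_{-\epsilon_i}^{2i,i}(BU_n)$, $1\leq i\leq n$, such that for every smooth simplicial scheme $Y$
$$A(Y\times BU_n)=A(Y)[e_1,\dots,e_n].$$
\end{thm}

\begin{proof}
The case $n=0$ is trivial. Let $n\geq1$ and assume the result for $n-1$. By Lemmas \ref{inv} and \ref{witt} and Proposition \ref{sphere}, Proposition \ref{gysin} applies to $S_n$. It provides the Euler class $e_n:M(BU_n)\to N^{\otimes\epsilon_n}(n)[2n]$ and, after tensoring with $M(Y)$, a long exact sequence
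$$\dots\to A_{m+\epsilon_n}^{p-2n,q-n}(Y\times BU_n)\xrightarrow{\cdot e_n}A_m^{p,q}(Y\times BU_n)\to A_m^{p,q}(Y\times BU_{n-1})\to\dots$$
By \eqref{neg}, restriction is bijective in weights $q<n$. Taking $Y=\Spec k$, we see that $e_1,\dots,e_{n-1}$ lift uniquely to $A(BU_n)$. For any $Y$, restriction is then a map of $A(Y)$-algebras whose image contains the generators. So it is surjective, and
$$0\to A(Y\times BU_n)\xrightarrow{\cdot e_n}A(Y\times BU_n)\to A(Y)[e_1,\dots,e_{n-1}]\to0$$
is exact. Thus each class $x$ of weight $q$ is uniquely of the form $P(e_1,\dots,e_{n-1})+e_nx'$, where $P$ has coefficients in $A(Y)$ and $x'$ has weight $q-n$. Induction on $q$, starting from \eqref{neg}, finishes the proof.
\end{proof}

Define classes of twist zero by
$$c_i=b^{\epsilon_i}e_i\in H^{2i,i}(BU_n),\qquad d_j=ae_j\in H^{2j+1,j}(BU_n)\quad(j\text{ odd}).$$
For $J=(i_1,\dots,i_n)\in\Z_{\geq0}^n$, write $e^J$ and $c^J$ for the corresponding monomials, and put $w(J)=\sum_{l\text{ odd}}i_l$. Then $e^J$ has twist $-w(J)$ and $c^J=b^{w(J)}e^J$.

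\begin{thm}[{\cite[Theorem 6.3]{T}}]\label{main}
Let $m,n\geq0$. Then
$$H(\X\otimes BU_n)=H(\X)[c_1,\dots,c_n].$$
The $H(BU_n)$-linear map $\phi_m:H(N^{\otimes m}\otimes BU_n)\to H(\X\otimes BU_n)$ is injective and gives an identification
$$H(N^{\otimes m}\otimes BU_n)=\bigoplus_{J\in\Z_{\geq0}^n}H(N^{\otimes m+w(J)})\cdot c^J,$$
the coefficients being embedded in $H(\X)$ by Proposition \ref{cech}. Finally, $H(\X\otimes BU_n)=\varinjlim H(N^{\otimes m}\otimes BU_n)$.
\end{thm}

\begin{proof}
By Theorem \ref{poly} for $Y=\Ch$ and by \eqref{unit},
$$A(\Ch\times BU_n)=H(\X)[b,b^{-1}][c_1,\dots,c_n].$$
The first formula is the part of twist zero. For $Y=\Spec k$, the part of twist $m$ in Theorem \ref{poly} is
\begin{equation}\label{dec}
A_m(BU_n)=\bigoplus_JA_{m+w(J)}\cdot e^J.
\end{equation}
For $x\in A_{m+w(J)}$ we have $\phi_m(xe^J)=b^{-m}xe^J=\phi_{m+w(J)}(x)\,c^J$. The remaining assertions follow by applying Proposition \ref{cech} to each summand.
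\end{proof}

\begin{thm}[{\cite[Theorem 6.4]{T}}]\label{ring}
For every $n\geq0$,
$$H(BU_n)=\frac{H[c_i,d_j]}{(\tau d_j+\{\alpha\}c_j,\ \ \Ann(\{\alpha\})\cdot d_j,\ \ c_{j'}d_j+c_jd_{j'})},$$
where $1\leq i,j,j'\leq n$, the indices $j,j'$ are odd, $c_i$ has bidegree $(i)[2i]$ and $d_j$ has bidegree $(j)[2j+1]$.
\end{thm}

\begin{proof}
Let $Q$ be the quotient on the right. Its relations hold in $H(BU_n)$, because $\tau a=\{\alpha\}b$, $Ia=0$ and $c_{j'}d_j=abe_je_{j'}=c_jd_{j'}$. So there is a map of $H$-algebras $Q\to H(BU_n)$.

Grade $Q$ by $\Z_{\geq0}^n$, giving both $c_i$ and $d_i$ the $i$th basis vector as degree. Fix $J$ and put $w=w(J)$. The third relation moves a letter $d$ from one odd index to another. So all monomials of degree $J$ with exactly $s$ factors $d$ have the same class $z_s\in Q_J$, for $0\leq s\leq w$. The first two relations give $\tau z_s=\{\alpha\}z_{s-1}$ and $Iz_s=0$ for $s\geq1$. Hence $z_0,\dots,z_w$ define a surjection
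$$H\oplus(K/I)^{\oplus w}\longrightarrow Q_J.$$
Since $z_s$ maps to $a^sb^{w-s}e^J$, the composite of this surjection with $Q_J\to A_w\cdot e^J$ is bijective by Proposition \ref{coef}. So $Q_J\to A_w\cdot e^J$ is bijective. Summing over $J$ and using \eqref{dec} with $m=0$ gives the result.
\end{proof}

We end by noting that our generators are the same classes as those of \cite{T}. By Theorem \ref{poly} and Proposition \ref{coef}, the kernel of $H(BU_i)\to H(BU_{i-1})$ has $c_i$ as its only non-zero element of bidegree $(i)[2i]$ and, for odd $i$, has $d_i$ as its only non-zero element of bidegree $(i)[2i+1]$. Tanania's classes are non-zero elements of this kernel in the same bidegrees, and lifts to $BU_n$ for $n\geq i$ are unique.

\end{document}
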